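\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem*{mainthm}{Theorem}
\newtheorem*{maincor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathbb G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\lam}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Incommensurate ground states]{Incommensurate ground states and failure of prevalent crystallization on the line}
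\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study identical particles on the line with a hard core and a smooth pair potential of finite range. Assume that the potential has a periodic ground state in which the cores do not touch. We prove that arbitrarily close to it, in the $C^{1,\alpha}$ norm, there is an open set of smooth potentials, each of which has no periodic ground state for a set of pressures of positive Lebesgue measure. At these pressures the ground states are quasi-periodic. Hence crystallization is not a prevalent property of pair potentials in dimension one.
\end{abstract}

\section{Introduction}

A configuration of identical classical particles on the line is described by its \emph{bonds} $b_j$, the distances between consecutive particles. We work at zero temperature, under the following hypotheses.
\begin{enumerate}
\item \emph{Hard core}. Every bond satisfies $b_j\ge1$.
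\item \emph{Finite range}. The pair potential $V$ belongs to the space $\cV^k$ of $C^k$ functions on $[1,\infty)$ that vanish on $[R,\infty)$, where $R$ is a fixed integer.
\item \emph{Positive pressure}. For some $p>0$, the enthalpy of $n+1$ particles is
\[H_n(b)=p\sum_{0\le j<n}b_j+\sum_{0\le j<k\le n}V(b_j+\dots+b_{k-1}).\]
\end{enumerate}
Shortening to $R$ a bond longer than $R$ lowers $H_n$, so we only consider bonds in $X=[1,R]$. Set
\[g(V,p)=\lim_{n\to\infty}\frac1n\min H_n.\]
A chain $b\in X^\Z$ is a \emph{ground state} if $H_{2n}(b_{-n},\dots,b_{n-1})/2n\to g(V,p)$.

The crystallization problem \cite{R,BL} asks whether ground states are periodic. Since the true potential is never known exactly, one wants an answer for typical $V$ and $p$. Blanc and Lewin \cite[\S\S1.1, 2.1, 2.3]{BL} stress this point, and note that the conditions for crystallization are not understood even on the line. We show that if typical is meant in the sense of measure, the answer on the line is negative, and that it fails close to every crystal whose cores do not touch. Write $\T=\R/2\pi\Z$.

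\begin{mainthm}
Let $V_0\in\cV^\infty$ and $p_0>0$, and assume that there is a periodic ground state $(a_i)$ with $1<a_i<(R-1)/3$. Given $\alpha\in(0,1)$ and $\ep>0$, there are $V_1\in\cV^\infty$ with $\|V_1-V_0\|_{C^{1,\alpha}}<\ep$ and a neighborhood $\cU$ of $V_1$ in $\cV^{50}$ with the following property. For every $V\in\cU$ there is a compact set $\cP\subset(p_0-\ep,p_0+\ep)$ of positive Lebesgue measure such that for $p\in\cP$:
\begin{enumerate}
\item[(i)] There are $\om\notin\pi\mathbb Q$ and nonconstant $C^2$ functions $B_j:\T\to X$, periodic in $j$, such that the chains $b_j=B_j(t+j\om)$, $t\in\T$, are ground states.
\item[(ii)] Let $\cC$ be the set of blocks of $R+1$ consecutive bonds of these chains, read in either direction. There are $c,C>0$ such that for all $n$ and $b\in X^n$
\[H_n(b)\ge n\,g(V,p)+c\sum_{0\le j<n-R}\dist\bigl((b_j,\dots,b_{j+R}),\cC\bigr)^2-C.\]
\item[(iii)] No ground state is periodic, and no bi-infinite limit of translates of minimizers of $H_n$ is periodic.
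\end{enumerate}
Moreover, as $p$ ranges over $\cP$, the densities of the chains in {\rm(i)} fill a set of positive measure.
\end{mainthm}

The upper bound on $a_i$ is no restriction, since it holds after enlarging $R$. Recall \cite{HSY} that a Borel set is \emph{shy} if some compactly supported probability measure vanishes on all its translates. The complement of a shy set is \emph{prevalent}.

\begin{maincor}
Let $R\ge7$, $p_0>0$ and $50\le k\le\infty$. The set of $V\in\cV^k$ that have a periodic ground state at pressure $p_0$ is not prevalent.
\end{maincor}

On a one-dimensional lattice every finite range interaction has a periodic ground state \cite{RS}. On the line, crystallization was proved for classes of potentials that include the Lennard-Jones potential \cite{V,GR}. The closest earlier result is due to Hamrick and Radin \cite{HR}, who found a potential with periodic ground states that has arbitrarily small perturbations with only aperiodic ones. The Theorem applies to every crystal without contacts, and the loss of periodicity survives all further small smooth perturbations, on a set of pressures of positive measure. To our knowledge no stable example was known for one species of particles on the line. Stability for lattice gases in higher dimension is studied in \cite{Mi}. We do not decide whether periodicity can fail on an open set of potentials at one fixed pressure, and the index $50$ is not optimized.

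The idea that competing first, second and third neighbor forces produce a modulated chain comes from Janssen and Tjon \cite{JT}. The link between KAM curves and incommensurate phases goes back to Aubry \cite{A}. Our Newton scheme follows KAM theory in configuration space \cite{SZ,LM}, which de la Llave \cite{dL} extended to chains with many-neighbor interactions. That theory produces equilibria. They are known to be ground states for ferromagnetic interactions \cite{SdL}, but our interactions are frustrated. We prove minimality with a strict subaction, in the spirit of \cite{Ma,MMS}.

\section{Preliminaries on subactions and hull functions}

Put $r=R$. A \emph{block} is an element $b=(b_0,\dots,b_r)$ of $X^{r+1}$. Write $s_{j,k}=b_j+\dots+b_{j+k-1}$ and define the local enthalpy
\begin{equation}\label{local}
e_{V,p}(b)=\frac p{r+1}\sum_{j=0}^rb_j+\sum_{k=1}^{r+1}\frac1{r+2-k}\sum_{j=0}^{r+1-k}V(s_{j,k}).
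\end{equation}
The sum of $e_{V,p}$ over $n$ consecutive blocks of a chain differs from $H_n$ by a bounded amount. Any finite chain can be closed up periodically at a bounded cost, so $g(V,p)$ exists and is the infimum of the mean enthalpies of periodic chains.

A bar denotes reversal of a finite sequence. Note that $e_{V,p}(\bar b)=e_{V,p}(b)$. The \emph{coboundary} of a function $u$ of $r$ variables is
\[\partial u(b)=u(b_0,\dots,b_{r-1})-u(b_1,\dots,b_r).\]
We call $u$ \emph{odd} if $u(\bar z)=-u(z)$. In that case $\partial u(\bar b)=\partial u(b)$.

Let $g_0=g(V_0,p_0)$ and $z_i=(a_i,\dots,a_{i+r-1})$. The first part of the next lemma is standard \cite{CG,Ma}.

\begin{lemma}\label{subaction}
There is a bounded odd function $u$ on $X^r$ such that $e_{V_0,p_0}+\partial u\ge g_0$, with equality on the blocks of $(a_i)$. For each $i$ there is an affine function $u_i$ with $|u(z)-u_i(z)|\le C|z-z_i|^2$.
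\end{lemma}

\begin{proof}
Let $e=e_{V_0,p_0}-g_0$. Sums of $e$ over the blocks of a finite chain are bounded below. Let $u(z)$ be the infimum of these sums over the chains that end with $z$. Then $u$ is bounded and $e+\partial u\ge0$. The function $-u(\bar z)$ has the same properties, and we replace $u$ by the average of the two. Equality holds on the blocks of $(a_i)$ because the sum over a period is zero.

Let $A^-(z)$ and $A^+(z)$ be the sums of $e$ over the blocks of the chains $(z_{i-r},z)$ and $(z,z_{i+r})$. Then
\[u(z_{i+r})-A^+(z)\le u(z)\le u(z_{i-r})+A^-(z).\]
The two bounds are smooth and agree at the interior point $z_i$. So they have the same affine approximation $u_i$ there.
\end{proof}

Fix a multiple $N\ge r+2$ of the period of $(a_i)$. Let $\G=\T\times\Z/N\Z$, and let $\int$ denote the mean over $\G$. Given a frequency $\om$ and a function $f$ on $\G$, write
\[Sf(t,i)=f(t+\om,i+1),\qquad f_j=S^jf,\qquad f'=\partial_tf.\]
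A \emph{hull function} $h:\G\to(-\frac32,\frac32)$ defines the maps
\[\Ga=\Ga_h=(h_0,\dots,h_r),\qquad \ga=(h_0,\dots,h_{r-1}).\]
Let $\ell=(\ell_i)_{i\in\Z/N\Z}$ be a family of functions on $\cK=[-\frac32,\frac32]^{r+1}$. For $\lam\in\R$ set
\[\ell^\lam(\be)=\ell(\be)+\lam\,\frac{\be_0+\dots+\be_r}{r+1}.\]
The \emph{action} of $U=(h,\lam)$ is $\int\ell^\lam(\Ga)$, where $\ell_i$ is used at the point $(t,i)$. It does not change when a coboundary is added to $\ell$. Let $\eta=(\eta^0,\dots,\eta^r)=\nabla\ell^\lam(\Ga)$. The gradient of the action with respect to $h$, and its derivative with respect to $\om$, are
\[E(U)=\sum_{j=0}^rS^{-j}\eta^j,\qquad J(U)=\int\sum_{j=0}^rj\,\eta^jh_j'.\]
We write $F=(E,J)$. Since $\eta\cdot\Ga'$ is a derivative in $t$,
\begin{equation}\label{orth}
\int E\,h'=\int\eta\cdot\Ga'=0.
\end{equation}
Define $\kappa=(\kappa^0,\dots,\kappa^{r-1})$ by $\kappa^j=-\sum_{k\le j}S^{j-k}\eta^k$. Then
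\begin{equation}\label{kappa}
\eta+(\kappa,0)-(0,S\kappa)=(0,\dots,0,S^rE),\qquad\int\kappa\cdot\ga'=J.
\end{equation}
The first identity is immediate. The second follows from \eqref{orth}, because $\int\kappa\cdot\ga'=-\sum_k(r-k)\int\eta^kh_k'$.

Consider the closed set
\[\Omega=\{\om\in\R:|e^{\mathrm ikN\om}-1|\ge c_\Omega k^{-2}\text{ for all }k\ge1\}.\]
For $\om\in\Omega$, the operators $S^{\pm1}-1$ are invertible on functions of mean zero, with a loss of two derivatives and with bounds independent of $\om$. Taking $c_\Omega>0$ small, we can fix a Lebesgue density point $q\in\Omega$ as close to $\pi/2$ as the next lemma requires.

\section{Reduction to a solvable chain}

Let $U_0=(\cos t,0)$, and let $\Ga_0\subset\R^{r+1}$ be the ellipse formed by the points $(\cos(t+jq))_{0\le j\le r}$. Given polynomials $P_1,P_2,P_3$, let $\psi(\be)$ be the sum of the terms $k=1,2,3$ of the double sum in \eqref{local}, with $P_k$ in place of $V$ and $\be$ in place of $b$.

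\begin{lemma}\label{model}
There are polynomials $P_1,P_2,P_3$, a polynomial $\Theta_*$ on $\R^r$ and $g_*\in\R$ such that $\ell_*=\psi+\partial\Theta_*-g_*$ has the following properties.
\begin{enumerate}
\item[(a)] $\ell_*=0$ on $\Ga_0$, and $\ell_*\ge c\dist(\cdot,\Ga_0)^2$ on $[-2,2]^{r+1}$ for some $c>0$.
\item[(b)] For $\ell=\ell_*$ and $\om=q$ we have $F(U_0)=0$, and there is $U^\sharp=(h^\sharp,\lam^\sharp)$, with $h^\sharp$ a trigonometric polynomial, such that
\[DE(U_0)U^\sharp=0,\qquad DJ(U_0)U^\sharp\ne0.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take $P_k(s)=c_k(k+s)^4+\mu_ks^2$, and add a term $\mu_0s$ to $P_1$. Let $\sigma_k(\om)=\sin(k\om/2)/\sin(\om/2)$ and $\tau=2\cos\om$, so that
\[\sigma_1^2=1,\qquad\sigma_2^2=2+\tau,\qquad\sigma_3^2=(1+\tau)^2.\]
Put
\[\Phi=\sum\mu_k\sigma_k^2,\quad C_0=\sum k^4c_k,\quad C_2=\sum k^2c_k\sigma_k^2,\quad C_4=\sum c_k\sigma_k^4,\]
with sums over $k=1,2,3$. Here $\Phi$ is an arbitrary polynomial of degree at most two in $\tau$.

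For $h=m+\rho\cos t$ we have
\[h_0+\dots+h_{k-1}=km+\rho\,\sigma_k\cos\bigl(t+\tfrac{k-1}2\om\bigr).\]
So the action of $\psi$ is $\cE+\lam m$, where
\begin{align*}
\cE(m,\rho,\om)={}&\mu_0m+\Phi(0)m^2+C_0(1+m)^4\\
&+\tfrac12\rho^2\bigl(\Phi(\om)+6(1+m)^2C_2(\om)\bigr)+\tfrac38\rho^4C_4(\om).
\end{align*}
The function $E$ is a cosine polynomial of degree three. Its coefficients are $\partial_m\cE+\lam$, $2\partial_\rho\cE$ and
\[6(1+m)\rho^2\sum kc_k\sigma_k(\om)^2\sigma_k(2\om),\qquad\rho^3\sum c_k\sigma_k(\om)^3\sigma_k(3\om).\]
We set $c_3=1$ and choose $c_1,c_2$ so that the last two sums vanish at $\om=q$. For $q=\pi/2$ the equations are $c_1-3=0$ and $c_1-4c_2+1=0$, with the unique solution $(c_1,c_2)=(3,1)$. In that case, at $\tau=0$,
\[C_2=20,\qquad\partial_\tau C_2=22,\qquad C_4=8,\qquad\partial_\tau C_4=8,\]
so $6\partial_\tau C_2-3C_2\partial_\tau C_4/C_4=72$. By continuity, for $q$ close to $\pi/2$,
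\begin{equation}\label{twist}
C_4>0\quad\text{and}\quad6\,\partial_\om C_2-3\,C_2\,\partial_\om C_4/C_4\ne0\quad\text{at }\om=q.
\end{equation}

Choose $\Phi(q)$, $\partial_\om\Phi(q)$ and $\mu_0$ so that $(0,1,q)$ is a critical point of $\cE$. Then $F(U_0)=0$. For small $m$, define $\rho(m)$ near $1$ by $\partial_\rho\cE(m,\rho,q)=0$, and let
\[U_m=\bigl(m+\rho(m)\cos t,\,-\partial_m\cE(m,\rho(m),q)\bigr).\]
Then $E(U_m)=0$ and
\[J(U_m)=\rho^2\bigl(\tfrac12\partial_\om\Phi+3(1+m)^2\partial_\om C_2+\tfrac38\rho^2\partial_\om C_4\bigr).\]
At $m=0$ the bracket vanishes and $d(\rho^2)/dm=-8C_2/C_4$. So the derivative of $J(U_m)$ at $m=0$ is the nonzero number in \eqref{twist}. This proves (b), with $U^\sharp=dU_m/dm|_{m=0}$.

To prove (a), write $\sim$ for equality up to a constant and the coboundary of a polynomial. We have $\psi\sim\sum_kP_k(\be_0+\dots+\be_{k-1})$. Let $\tau_q=2\cos q$ and
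\[D=\be_2-\tau_q\be_1+\be_0,\qquad I=(\be_0^2+\be_1^2-\tau_q\be_0\be_1)/\sin^2q.\]
On the plane $D=0$ use the complex coordinate $Z$ given by $\be_j=\operatorname{Re}(e^{\mathrm ijq}Z)$. Then $I=|Z|^2$, and the shift is the irrational rotation $Z\mapsto e^{\mathrm iq}Z$. Every monomial $Z^j\overline Z{}^k$ with $j\ne k$ is therefore a coboundary on this plane. The remaining monomials add up to $\cE(0,|Z|,q)$. Hence, for some polynomials $f_1,f_2$,
\begin{equation}\label{normal}
\psi\sim\tfrac38C_4(q)(I-1)^2+Df_1(\be_0,\be_1)+D^2f_2(\be_0,\be_1,\be_2).
\end{equation}

Let $f(t)=f_1(\cos t,\cos(t+q))$. Computing $F(U_0)=0$ from the right side of \eqref{normal} gives
\[f(t)-\tau_qf(t-q)+f(t-2q)=0,\qquad\int f(t)\cos(t+q)=0.\]
By the first equation $f$ has only the harmonics $\pm1$. By the second it is a multiple of $\sin(t+q)$. Now
\[I(\be_1,\be_2)-I(\be_0,\be_1)=D(\be_2-\be_0)/\sin^2q,\]
and $\be_2-\be_0=-2\sin q\,\sin(t+q)$ on $\Ga_0$. After adding a multiple of this coboundary, we may assume that $f_1$ vanishes on the ellipse $I=1$. Then $|f_1|\le C|I-1|$ on $[-2,2]^2$.

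Finally, replace $\Phi$ by $\Phi+K(\tau-\tau_q)^2$. This preserves the conditions imposed above, and hence (b). It adds $KD^2$ to \eqref{normal}, since quadratic forms with the same Fourier symbol differ by a coboundary. For large $K$ the right side of \eqref{normal} is then at least $c((I-1)^2+D^2)$ on $[-2,2]^3$. Let $\ell_*$ be the average of its $r-1$ translates in the variables $\be_0,\dots,\be_r$. The variables $\be_0,\be_1$ and the $r-1$ translates of $D$ are linear coordinates on $\R^{r+1}$. In these coordinates $\Ga_0$ is the set where $I=1$ and all translates of $D$ vanish. This gives (a).
\end{proof}

We now insert this chain, at a small scale $\de$, into the crystal $(a_i)$. Choose $\theta\in\R^{\Z/N\Z}$ with $|\nu\cdot\theta|\ge10(r+2)$ for every nonzero integer vector $\nu$ such that $|\nu|_1\le3r+3$. Let $\hat a_i=a_i+\de\theta_i$. For small $\de$ and the same vectors $\nu$,
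\begin{equation}\label{sep}
|\nu\cdot\hat a|\ge10(r+2)\de.
\end{equation}
The $i$th \emph{box} is the set of blocks
\[b_j=\hat a_{i+j}+\de\be_j,\qquad\be\in\cK,\]
and we use $\be$ as coordinates on it. \emph{Large boxes} are defined in the same way with $\be\in[-2,2]^{r+1}$. The large boxes and their reversals are pairwise disjoint. So are their projections to the first $r$ coordinates.

\begin{proposition}\label{reduction}
There are $\Lambda,c_*>0$ with the following property. For every small $\de$ there are $V_1\in\cV^\infty$ with $\|V_1-V_0\|_{C^{1,\alpha}}\le C\de^{1-\alpha}$, a bounded odd function $u_*$ on $X^r$ and $g_1\in\R$ such that
\[\frac{e_{V_1,p_0}+\partial u_*-g_1}{\Lambda\de^2}\]
equals $\ell_*(\be)$ on each box, and is at least $c_*$ outside the boxes and their reversals.
\end{proposition}

\begin{proof}
First we flatten $V_0$. Let $C_1=(r+1)(|\theta|_\infty+2)$. Within $C_1\de$ of each of the finitely many points $a_i+\dots+a_{i+k-1}$, $k\le r+1$, replace $V_0$ by its tangent line at that point, using a cutoff at scale $\de$. This gives $\hat V\in\cV^\infty$ with $(\hat V-V_0)^{(j)}=O(\de^{2-j})$ for $j\le2$.

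Similarly, replace the function $u$ of Lemma \ref{subaction} by its affine approximation on the cubes of radius $C_1\de$ around the points $z_i$ and $\bar z_i$. No cutoff is needed here. This gives an odd function $\hat u=u+O(\de^2)$. Then
\begin{equation}\label{flat}
\begin{aligned}
e_{\hat V,p_0}+\partial\hat u-g_0&\ge-C\de^2&&\text{everywhere},\\
e_{\hat V,p_0}+\partial\hat u-g_0&=0&&\text{on the large boxes}.
\end{aligned}
\end{equation}
Indeed, on the $i$th large box the left side is the first order Taylor polynomial, at $b^i=(a_i,\dots,a_{i+r})$, of
\[e_{V_0,p_0}(b)+u_i(b_0,\dots,b_{r-1})-u_{i+1}(b_1,\dots,b_r)-g_0.\]
This smooth function vanishes at $b^i$ and is at least $-C|b-b^i|^2$, so the Taylor polynomial is zero.

Next we add narrow wells. Let $d_{i,k}=\hat a_i+\dots+\hat a_{i+k-1}$ for $1\le k\le r+1$, and let $\cD$ be the set of these numbers. By \eqref{sep} they are at least $10(r+2)\de$ apart. Choose the following smooth functions.
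\begin{itemize}
\item $\Psi_1=\chi\cdot(P_1-M)$, where $0\le\chi\le1$, $\chi=1$ on $[-\frac32,\frac32]$, $\chi=0$ outside $[-2,2]$, and $M\ge\max_{[-2,2]}|P_1|$.
\item $\Psi_2,\Psi_3$ are supported in $[-7,7]$ and equal $P_2,P_3$ on $[-6,6]$.
\item $\zeta$ takes values in $[0,1]$ and $\zeta^{(j)}=O(\de^{-j})$. It vanishes within $(2r+2)\de$ of $\cD$ and on $[R-\frac12,\infty)$. It equals $1$ at the points of $[1,R-1]$ farther than $(2r+3)\de$ from $\cD$.
\end{itemize}
Set
\[W(x)=M_1\zeta(x)+\sum_{i\in\Z/N\Z}\sum_{k=1}^3\Psi_k\Bigl(\frac{x-d_{i,k}}\de\Bigr),\qquad V_1=\hat V+\Lambda\de^2W.\]
The constants $M,M_1,\Lambda$ will not depend on $\de$, so the $C^{1,\alpha}$ estimate holds. Let $M_0$ bound $|\chi P_1|$, $|\Psi_2|$ and $|\Psi_3|$. We estimate $e_{W,0}(b)$ in three cases.

\emph{Case 1: some $s_{j,k}\le R-1$ is farther than $(2r+3)\de$ from $\cD$.} Then
\[e_{W,0}(b)\ge\frac{M_1}{r+1}-(r+1)(M+M_0).\]

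From now on assume that every $s_{j,k}\le R-1$ is within $(2r+3)\de$ of $\cD$. Then no $s_{j,k}$ with $k\ge2$ is within $2\de$ of a point $\hat a_i$. Otherwise $b_j$ and $s_{j+1,k-1}$ would be close to points $d_{i',k'}$ and $d_{i'',k''}$, and
\[|\hat a_i-d_{i',k'}-d_{i'',k''}|\le(4r+8)\de.\]
The left side is $|\nu\cdot\hat a|$ for a vector $\nu$ whose entries add up to $1-k'-k''\ne0$. This contradicts \eqref{sep}. So $\Psi_1$ acts only on the bonds.

\emph{Case 2: some bond is farther than $2\de$ from every $\hat a_i$.} Then
\[e_{W,0}(b)\ge-M+\frac M{r+1}-(r+1)M_0.\]

\emph{Case 3: each $b_j$ is within $2\de$ of some $\hat a_{i_j}$.} Since $3a_i<R-1$, the sums $s_{j,2}$ and $s_{j,3}$ are below $R-1$, and hence close to $\cD$. By \eqref{sep}, the residues $i_j,i_{j+1}$ are adjacent and $i_j,i_{j+1},i_{j+2}$ are distinct. Thus $b$ or $\bar b$ belongs to a large box. On a large box
\[e_{W,0}\ge\psi(\be)-M,\]
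with equality when $\be\in\cK$.

Let $\hat\Theta$ be the odd function on $X^r$ that equals $\Theta_*(\be)$ on the projections of the large boxes and vanishes outside these sets and their reversals. It is bounded independently of $M$, $M_1$ and $\de$. Choose $M$, and then $M_1$, so large that
\[e_{W,0}+M+\partial\hat\Theta-g_*\ge2\]
in Cases 1 and 2. On a large box the left side is at least $\ell_*(\be)$, with equality when $\be\in\cK$. Take $\Lambda$ larger than the constant in \eqref{flat}, and put
\[u_*=\hat u+\Lambda\de^2\hat\Theta,\qquad g_1=g_0+\Lambda\de^2(g_*-M).\]
The Proposition follows from \eqref{flat} and Lemma \ref{model}(a), because $\Ga_0\subset[-1,1]^{r+1}$.
\end{proof}

\section{Proof of the result}

We first show that the hull function $\cos t$ persists. Let $\|\cdot\|_s$ be the norm of $H^s(\G)$, and put $\|U\|_s=\|h\|_s+|\lam|$ and $\|F\|_s=\|E\|_s+|J|$. In Lemma \ref{linear} and Proposition \ref{kam} we assume that $\om\in\Omega$, and that
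\[|\om-q|,\qquad\max_i\|\ell_i-\ell_*\|_{C^{50}(\cK)},\qquad\|U-U_0\|_6\]
are smaller than a fixed small number. Constants are uniform under these assumptions.

We use Moser's estimates for products, commutators and compositions in Sobolev spaces \cite{Mo}. They give $\|F(U)\|_s\le C\|U\|_s$ for $1\le s\le45$. Also, $F$ has bounded first and second derivatives as a map of $H^1\times\R$ to itself. Let $\cL$ be the derivative of $E$ with respect to $h$.

\begin{lemma}\label{linear}
For $h\in H^{45}$ there is a linear operator $T$ such that
\begin{gather}
\|T\varphi\|_s\le C\bigl(\|\varphi\|_{s+4}+\|h\|_{s+5}\|\varphi\|_5\bigr),\qquad1\le s\le40,\label{tame}\\
\Bigl\|\cL T\varphi-\varphi+\frac{\int\varphi h'}{\int h'^2}\,h'\Bigr\|_1\le C\|E\|_2\|\varphi\|_5.\label{inverse}
\end{gather}
\end{lemma}

\begin{proof}
Let $Q$ be the Hessian of $\ell$ at $\Ga$. Then $Q\Ga'=\eta'$ and
\[\int\tilde v\,\cL v=\int\Ga_{\tilde v}\cdot Q\,\Ga_v.\]
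The symmetric $r\times r$ matrix
\[\Xi=\frac{\kappa'\otimes\ga'+\ga'\otimes\kappa'}{|\ga'|^2}-\frac{\kappa'\cdot\ga'}{|\ga'|^4}\,\ga'\otimes\ga'\]
satisfies $\Xi\ga'=\kappa'$. The matrix $\tilde Q=Q+(\Xi\oplus0)-(0\oplus S\Xi)$ defines the same operator $\cL$ as $Q$ does. By \eqref{kappa},
\[\tilde Q\Ga'=(0,\dots,0,S^rE').\]
Let $\Pi$ be the orthogonal projection onto $\Ga'^\perp$, let $\hat Q=\Pi\tilde Q\Pi$, and let $\hat\cL$ be the operator defined by $\hat Q$. The entries of $\tilde Q-\hat Q$ are $S^rE'$ times smooth functions of $\Ga'$. Hence
\begin{equation}\label{hat}
\|(\cL-\hat\cL)v\|_1\le C\|E\|_2\|v\|_1.
\end{equation}

For $(\ell,\om,U)=(\ell_*,q,U_0)$ we have $\eta=0$ and $\Xi=0$, and $Q$ is positive definite on $\Ga'^\perp$ by Lemma \ref{model}(a). By continuity, $A=\hat Q+\Ga'\otimes\Ga'$ is uniformly positive definite under our assumptions. For a pair of functions $Y=(y,z)$ define
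\begin{gather*}
\xi_Y^j=h_j'\,(y_0+\dots+y_{j-1})+z_j,\qquad0\le j\le r,\\
\mathcal B(Y,\tilde Y)=\int\xi_Y\cdot A\,\xi_{\tilde Y}.
\end{gather*}
We have
\[z=\xi^0,\qquad h_1'y=\xi^1-S\xi^0,\qquad h_2'y=\xi^2-S\xi^1,\]
and $h_1'^2+h_2'^2$ is bounded below. So $\mathcal B$ is coercive on $L^2\times L^2$. If $y=Sw-w$ and $v=h'w+z$, then
\begin{equation}\label{xi}
\xi_Y=\Ga_v-w\Ga'.
\end{equation}

We set $Th'=0$, so it remains to define $T\varphi$ when $\int\varphi h'=0$. Let $f=(S^{-1}-1)^{-1}(h'\varphi)$. By the Lax--Milgram theorem there is $Y=(y,z)$ with $\int y=0$ such that
\begin{equation}\label{LM}
\mathcal B(Y,\tilde Y)=\int(f\tilde y+\varphi\tilde z)\qquad\text{whenever }\int\tilde y=0.
\end{equation}
The coefficients of $\mathcal B$ are uniformly Lipschitz, and their $H^s$ norms are at most $C\|h\|_{s+1}$. The space $\{\int y=0\}$ is invariant under translations in $t$. We may therefore differentiate \eqref{LM} in $t$, using difference quotients. Coercivity, the commutator estimate and induction on $s$ give, for $1\le s\le42$,
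\begin{align*}
\|Y\|_s&\le C\bigl(\|(f,\varphi)\|_s+\|h\|_{s+1}\|(f,\varphi)\|_1\bigr)\\
&\le C\bigl(\|\varphi\|_{s+2}+\|h\|_{s+3}\|\varphi\|_3\bigr).
\end{align*}
Put $w=(S-1)^{-1}y$ and $T\varphi=v=h'w+z$. Then \eqref{tame} follows.

Test \eqref{LM} with $\tilde Y=(S\tilde w-\tilde w,-h'\tilde w)$. The right side is zero, and $A\xi_{\tilde Y}=-\tilde w|\Ga'|^2\Ga'$ by \eqref{xi}. As $\tilde w$ is arbitrary, $\xi_Y\cdot\Ga'=0$. Hence $A\xi_Y=\hat Q\,\Ga_v$, and testing with $\tilde Y=(0,\tilde z)$ gives $\hat\cL v=\varphi$. Now \eqref{inverse} follows from \eqref{hat}.
\end{proof}

\begin{proposition}\label{kam}
For every small $\ep_1>0$ there is $\ep_2\in(0,\ep_1)$ with the following property. If $\om\in\Omega$, $|\om-q|\le\ep_2$ and $\max_i\|\ell_i-\ell_*\|_{C^{50}(\cK)}\le\ep_2$, then there is $U$ with $F(U)=0$ and $\|U-U_0\|_6\le\ep_1$.
\end{proposition}

\begin{proof}
Let $\varphi^\sharp=DE(U)U^\sharp$. We have $\|\varphi^\sharp\|_{44}\le C\|U\|_{45}$. By Lemma \ref{model}(b) and continuity, $\|\varphi^\sharp\|_5$ is small and $DJ(U)U^\sharp$ is close to a nonzero constant. By \eqref{tame}, the value of $DJ(U)$ on $U^\sharp-(T\varphi^\sharp,0)$ is then bounded away from zero. Define
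\[\Delta=\Delta(U)=-(TE,0)+\vartheta\bigl(U^\sharp-(T\varphi^\sharp,0)\bigr),\]
where $\vartheta\in\R$ is chosen so that $J+DJ(U)\Delta=0$. Then $|\vartheta|\le C\|F\|_5$.

By \eqref{orth}, $\int Eh'=0$. Differentiating this identity gives $\int\varphi^\sharp h'=-\int E\,(h^\sharp)'$. Hence \eqref{tame} and \eqref{inverse} yield
\begin{equation}\label{newton}
\begin{gathered}
\|\Delta\|_1\le C\|F\|_5,\qquad\|\Delta\|_{40}\le C\|U\|_{45},\\
\|F+DF(U)\Delta\|_1\le C\|F\|_5^2.
\end{gathered}
\end{equation}

Let $L_0$ be large and $L_{n+1}=L_n^{3/2}$. Let $\Pi_n$ be the projection onto the Fourier modes $|k|\le L_n$ in $t$. Define
\[U^0=U_0,\qquad U^{n+1}=U^n+\Pi_n\Delta(U^n).\]
We claim that
\[\|U^n-U_0\|_6\le\ep_1,\qquad\|U^n\|_{45}\le L_n^{11},\qquad\|F(U^n)\|_1\le L_n^{-18}.\]
For $n=0$ this holds if $\ep_2$ is small in terms of $L_0$. Assume it up to $n$, and write $L=L_n$. Splitting $F(U^n)$ into low and high modes,
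\[\|F(U^n)\|_5\le C(L^4L^{-18}+L^{-40}L^{11})\le CL^{-14}.\]
By \eqref{newton} and Taylor's formula,
\begin{align*}
\|U^{n+1}-U^n\|_6&\le CL^5\|\Delta\|_1\le CL^{-9},\\
\|U^{n+1}\|_{45}&\le L^{11}+CL^5\|\Delta\|_{40}\le CL^{16},\\
\|F(U^{n+1})\|_1&\le C\bigl(\|F(U^n)\|_5^2+\|\Delta\|_1^2+L^{-39}\|\Delta\|_{40}\bigr)\le CL^{-28}.
\end{align*}
Since $L_{n+1}^{11}=L^{33/2}$ and $L_{n+1}^{-18}=L^{-27}$, the claim follows when $L_0$ is large in terms of $\ep_1$. The sequence $U^n$ converges in $H^6\times\R$ to a zero of $F$.
\end{proof}

The next lemma shows that these solutions minimize. It is here that the equation $J=0$ is used. Let $\Ga_i$ be the closed curve $\Ga(\T\times\{i\})$.

\begin{lemma}\label{strict}
Assume that $\ell$ is $C^3$ close to $\ell_*$, $\om$ is close to $q$, $h$ is $C^2$ close to $\cos t$, and $F(h,0)=0$. Then there are a small number $g$ and $C^2$ small functions $\Theta_i$, supported in $(-\frac32,\frac32)^r$, such that
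\[\tilde\ell_i(\be)=\ell_i(\be)+\Theta_i(\be_0,\dots,\be_{r-1})-\Theta_{i+1}(\be_1,\dots,\be_r)-g\]
vanishes on $\Ga_i$ and satisfies $\tilde\ell_i\ge c\dist(\cdot,\Ga_i)^2$ on $\cK$.
\end{lemma}

\begin{proof}
The functions $\eta$ and $\kappa$ are $C^2$ small, since they vanish for $(\ell_*,q,\cos t)$. Multiply the first identity in \eqref{kappa} by $\Ga'$ and integrate over $\T\times\{i\}$. This shows that $\int_\T\kappa\cdot\ga'(t,i)\,dt$ does not depend on $i$. Its mean is a multiple of $J=0$. So $\kappa\cdot\ga'$ has a small primitive $f(t,i)$ that is periodic in $t$.

The curves $\ga(\cdot,i)$ are $C^2$ close to an ellipse in $\R^r$, and are embedded. On a fixed neighborhood of this ellipse there are maps $t_i$ to $\T$, bounded in $C^2$, with $t_i(\ga(t,i))=t$. For instance, compose the argument of the coordinate $Z$ of $(\be_0,\be_1)$ with the inverse of its restriction to $\ga(\cdot,i)$. Let $\chi$ be a fixed cutoff function supported in that neighborhood and equal to $1$ near the ellipse. Put
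\[\Theta_i(z)=\chi(z)\Bigl(f(t,i)+\kappa(t,i)\cdot\bigl(z-\ga(t,i)\bigr)\Bigr)\Big|_{t=t_i(z)}.\]
Then $\Theta_i$ is $C^2$ small and $\nabla\Theta_i(\ga(t,i))=\kappa(t,i)$. By \eqref{kappa}, $\nabla\tilde\ell_i=0$ on $\Ga_i$. Thus $\tilde\ell_i$ is constant on $\Ga_i$. Adding small multiples of $\chi$ to the $\Theta_i$, and choosing $g$, we make all these constants zero.

Now $\tilde\ell_i$ is $C^2$ close to $\ell_*$, and $\Ga_i$ is $C^1$ close to $\Ga_0$. By Lemma \ref{model}(a), on a fixed neighborhood of $\Ga_0$ the second derivative of $\tilde\ell_i$ along the segments normal to $\Ga_i$ is bounded below by a positive constant. Taylor's formula gives the inequality in that neighborhood. Outside it, $\ell_*$ is bounded below by a positive constant, and so is $\tilde\ell_i$.
\end{proof}

We can now prove the Theorem. Fix $\de$ in Proposition \ref{reduction} so that $\|V_1-V_0\|_{C^{1,\alpha}}<\ep$. From now on constants may depend on $\de$. Write $p=p_0+\Lambda\de\lam$ and consider
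\begin{equation}\label{scaled}
\frac{e_{V,p}+\partial u_*-g_1}{\Lambda\de^2}.
\end{equation}
On the $i$th box this function equals $\ell_i^\lam(\be)$ plus a constant of order $\lam$, where
\[\ell_i=\ell_*+\frac{e_{V-V_1,0}}{\Lambda\de^2}\]
tends to $\ell_*$ in $C^{50}(\cK)$ as $V\to V_1$ in $\cV^{50}$. Outside the boxes and their reversals, \eqref{scaled} is at least $c_*/2$ when $\lam$ and $V-V_1$ are small.

Take $\ep_1$ small, take $\ep_2$ from Proposition \ref{kam}, and take $\cU$ so small that $\|\ell_i-\ell_*\|_{C^{50}}\le\ep_2$ for $V\in\cU$. Fix $V\in\cU$ and let $\Omega'=\Omega\cap[q-\ep_2,q+\ep_2]$. The set of pairs $(\om,U)$ with
\[\om\in\Omega',\qquad\|U-U_0\|_6\le\ep_1,\qquad F(U)=0\]
is compact for the $H^5$ topology on $h$. Let $\cP$ be the compact set of the corresponding pressures $p$.

For such a solution define $B_j(t)=\hat a_j+\de h(t,j)$, and let $\cC$ be as in (ii). Apply Lemma \ref{strict} to the restrictions of \eqref{scaled} to the boxes. Transport the functions $\Theta_i$ to the projections of the boxes, extend them to an odd function on $X^r$ that is zero elsewhere, and add $\Lambda\de^2$ times this function to $u_*$. Since the $\Theta_i$ and $g$ are small, the bound outside the boxes is still positive. We obtain a bounded function $u_p$ and a number $g_p$ such that
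\begin{equation}\label{final}
e_{V,p}+\partial u_p-g_p\ge c\dist(\cdot,\cC)^2\quad\text{on }X^{r+1},
\end{equation}
and the left side vanishes on $\cC$. Summing over blocks gives $g_p=g(V,p)$, (i) and (ii). It also gives $\min H_n\le ng_p+C$.

Let $b$ be a periodic chain that is a ground state, or a limit of translates of minimizers of $H_n$. By (ii), all its blocks lie in $\cC$. Two consecutive blocks share $r$ bonds. These bonds determine the orientation, the box and the phase $t$, because the projected boxes are disjoint and the curves $\ga(\cdot,i)$ are embedded. So $b$ is one of the chains in (i) or its reversal. For the same reason its periodicity forces $\om\in\pi\mathbb Q$, a contradiction. This proves (iii).

It remains to show that $\cP$ has positive measure. Consider two solutions, with data $(\om,h,p)$ and $(\tilde\om,\tilde h,\tilde p)$. Their mean bonds are $l=\frac1N\sum\hat a_i+\de\int h$ and the analogous $\tilde l$. Let $d(t,i)$ be the distance from $\tilde\Ga(t,i)$ to the curve $\Ga_i$. At pressure $p$ the second chain has mean enthalpy $g_{\tilde p}+(p-\tilde p)\tilde l$. Averaging \eqref{final} over it, and then exchanging the two solutions, we get
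\[g_{\tilde p}+(p-\tilde p)\tilde l\ge g_p+c\|d\|_0^2,\qquad g_p+(\tilde p-p)l\ge g_{\tilde p}.\]
Therefore
\begin{equation}\label{mono}
c\|d\|_0^2\le(p-\tilde p)(\tilde l-l).
\end{equation}

Let $\hat t(t,i)=t_i(\tilde\ga(t,i))$, with $t_i$ the retraction onto the first solution used in Lemma \ref{strict}. Lift $\hat t$ so that $\hat t-t$ is small and periodic. Since $\om\in\Omega$ and $h\in H^6$, there is a uniformly Lipschitz function $f$ with $Sf-f=h-\int h$. Put $\hat f(t,i)=f(\hat t(t,i),i)$, and let $\tilde S$ be the shift with frequency $\tilde\om$. Comparing $\tilde\Ga(t,i)$ with its nearest point on $\Ga_i$, we find
\[\tilde S\hat t-\hat t=\om+O(d),\qquad\tilde h-\int h=\tilde S\hat f-\hat f+O(d).\]
Taking means over $\G$ gives $|\tilde\om-\om|+|\tilde l-l|\le C\|d\|_0$. With \eqref{mono} this yields $\|d\|_0\le C|\tilde p-p|$, and so
\[|\tilde\om-\om|+|\tilde l-l|\le C|\tilde p-p|.\]
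Thus $\om$ is a Lipschitz function of $p\in\cP$. By Proposition \ref{kam} it maps $\cP$ onto $\Omega'$. The set $\Omega'$ has positive measure because $q$ is a density point of $\Omega$. Hence $\cP$ has positive measure.

Finally, since $E=0$, adding a small constant $x$ to $h$ changes the mean enthalpy at pressure $p$ by $O(x^2)$. Use this chain as a competitor at pressure $\tilde p$, with $x$ a small negative multiple of $\tilde p-p$. We obtain
\[g_{\tilde p}\le g_p+(\tilde p-p)l-c(\tilde p-p)^2.\]
Adding the symmetric inequality gives $|\tilde l-l|\ge2c|\tilde p-p|$. So $p\mapsto l$ is bi-Lipschitz on $\cP$, and the densities $1/l$ fill a set of positive measure. This completes the proof of the Theorem.

\begin{remark}\label{sharp}
The norm $C^{1,\alpha}$ cannot be replaced by $C^2$. Suppose that $V_0$ is concave on $[2,\infty)$, and that $f_{V_0}(b)=p_0b+\sum_{k\ge1}V_0(kb)$ has a unique minimum point on $X$, which is interior and nondegenerate. An example, at small pressure, is a Lennard-Jones potential with its well at $3/2$, cut off far away so as to keep the concavity.

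Let $(V,p)$ be close to $(V_0,p_0)$ in $\cV^2\times\R$. Define $f_V$ with the pressure $p$, and let $a$ be its minimum point. For $k\ge2$, Jensen's inequality applied to $V(x)-\frac12\|V-V_0\|_{C^2}x^2$ gives
\[V(s_{0,k})\ge\frac1k\sum_{j<k}V(kb_j)-C\|V-V_0\|_{C^2}\sum_{j<k}(b_j-a)^2.\]
Also $f_V(b)-f_V(a)\ge c(b-a)^2$ on $X$. So the equidistant chain with bond $a$ is a ground state.
\end{remark}

\begin{remark}
The potential $V_1$ can have a single well, the shape usually assumed in the crystallization problem \cite[\S2.3]{BL}. Suppose that $V_0'<0$ on $[1,x_0)$ and $V_0'>0$ on $(x_0,R)$, with $x_0<R-1$. Suppose also that neither $x_0$ nor $R$ is a distance between two particles of the crystal. Then $V_1-V_0$ is constant near $x_0$, vanishes near $R$, and is $C^1$ small. So $V_1$ also decreases on $[1,x_0]$ and increases on $[x_0,R]$.
\end{remark}

\begin{proof}[Proof of the Corollary]
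Take for $V_0$ a deep well at $3/2$, supported in $(1,2)$. Only nearest neighbors interact, so an equidistant chain with bond in $(1,2)$ is a ground state, and the Theorem applies.

Let $\cS\subset\cV^k$ be the set of potentials with no periodic ground state at pressure $p_0$. It is a $G_\delta$ set, because for each $n$ the potentials with an $n$-periodic ground state form a closed set. Let $V_*\in\cV^\infty$ satisfy $V_*(x)=x$ within $2\de$ of the points $\hat a_i$, and $V_*(x)=0$ farther than $3\de$ from them. On the boxes and their reversals,
\[e_{V+(p-p_0)V_*,\,p_0}=e_{V,p}.\]
Elsewhere the two functions differ by $O(|p-p_0|)$. So, if $\ep_1$ is small enough, \eqref{final} also holds for the left side. Hence for every $V\in\cU\cap\cV^k$ the set $\{x\in\R:V+xV_*\in\cS\}$ contains $\cP-p_0$, and has positive measure.

Let $\mu$ be a compactly supported probability measure on $\cV^k$. After a translation we may assume that $\mu(\cU\cap\cV^k)>0$. By Fubini's theorem there is $x$ with $\mu(\cS-xV_*)>0$. Thus $\cS$ is not shy.
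\end{proof}

\end{document}
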